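\documentclass[12pt,draftclsnofoot,onecolumn,romanappendices]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\SNR}{\mathrm{SNR}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ei}{Ei}
\newcommand{\racc}{\bar R^{\rm (ACC)}}
\newcommand{\rmn}{\bar R^{\rm (MN)}}
\newcommand{\rtdm}{\bar R^{\rm (TDM)}}

\begin{document}

\title{\LARGE One Variance Computation Shows That Aggregated Coded Caching Overcomes the Worst-User Bottleneck}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the main result of Zhao, Bazco-Nogueras, and Elia on the quasi-static Rayleigh fading broadcast channel: at any SNR, the effective gain of Aggregated Coded Caching tends to the nominal gain $G$ as the number $B$ of users per cache state grows. The known proof applies the strong law of large numbers and then exchanges a limit with an expectation. We show that both steps can be removed. The squared deviation of the worst group is at most the sum of the squared deviations of all the groups, and taking expectations in this inequality proves the result. The argument also gives a guarantee for finite $B$. A short additional estimate shows that the fraction of the nominal gain that is lost is at most $\sqrt{G/B}$, at every SNR.
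\end{abstract}

\begin{IEEEkeywords}
Coded caching, shared caches, worst-user bottleneck, effective gain, second-moment bound.
\end{IEEEkeywords}

\section{Introduction}

\IEEEPARstart{C}{oded} caching, introduced by Maddah-Ali and Niesen (MN)~\cite{MN}, lets one transmission serve several users with different requests, because each user has stored the data meant for the others. Over a wireless channel, the resulting speed-up is limited by the finite size of the files and by the unequal strengths of the links. Zhao, Bazco-Nogueras, and Elia~\cite{ZBE,ZBEitw} discovered that the first limitation supplies a remedy for the second. The purpose of this paper is to give an elementary proof of their result.

\subsection{Shared Caches and the Worst-User Bottleneck}

The MN scheme cuts each file into a number of pieces that is exponential in the number of distinct cache contents (see~\cite{Shanmugam} for the effect of finite file sizes). A large system therefore has only $\Lambda$ cache states, each held by a group of $B$ users. If each cache stores a fraction $\gamma$ of the library, the gain over identical links is $G=\Lambda\gamma+1$~\cite{Parrinello}.

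Under fading, an XOR has to be sent at a rate that its weakest recipient can decode, and much of this gain is lost~\cite{Ngo}. One response is to select users according to their channels~\cite{Ghorbel}. The \emph{Aggregated Coded Caching} (ACC) scheme of~\cite{ZBE} instead serves $G$ groups in parallel, with every user receiving at its own link capacity. Its rate is governed by the smallest of $G$ group averages, rather than by the smallest of $G$ individual capacities.

\subsection{Recovery of the Nominal Gain: Known Proof and Prior Work}

The main result of~\cite{ZBE}, stated there as Lemma~4, is that the effective gain of ACC tends to $G$ as $B\to\infty$, for every average signal-to-noise ratio (SNR).\footnote{Our comments on~\cite{ZBE}, and the numbering we quote, refer to the arXiv version of March 2021.} The proof in~\cite[App.~III-E]{ZBE} obtains almost sure convergence of the group averages from the strong law of large numbers, passes this limit through the minimum, and then passes it through the expectation by dominated convergence.\footnote{The estimate given there for the last step bounds the expectations, but does not exhibit a dominating random variable. This is easily repaired: Fatou's lemma gives the lower limit, and comparison with a single group gives the upper limit. The repaired proof still rests on the strong law and on a convergence theorem.} We know of no other proof in the literature. Later work by the same authors studies unequal path loss~\cite{ZBEnearfar} and the delivery time at low SNR under Nakagami fading~\cite{ZBEnakagami}.

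The tools used here are classical. Computing the variance of an average is the basis of the Bienaym\'e--Chebyshev proof of the weak law. Bounds on expected extremes in terms of means and variances are due to Gumbel~\cite{Gumbel} and Hartley and David~\cite{HartleyDavid} for independent samples, and to Arnold and Groeneveld~\cite{ArnoldGroeneveld} and Aven~\cite{Aven} for dependent ones. We need only a crude form of the latter bounds, which we derive directly.

\subsection{Contributions and Organization}

Our contribution is the observation that this crude bound can replace the whole limiting argument. We work at a fixed $B$, and use only that variances are nonnegative and add over independent terms. The proof of the main result (Theorem~\ref{thm:main}) is then a single chain of inequalities, with no law of large numbers and no exchange of limit and expectation.

The same approach gives some further results, none of which is needed for Theorem~\ref{thm:main}. We show that the convergence is uniform in the SNR, that the comparison of ACC with MN holds as a joint limit in $B$ and the SNR, and that the nominal gain is also recovered in terms of delivery time.

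Sections~\ref{se:model} and~\ref{se:scheme} recall the model and the scheme. Section~\ref{se:analysis} contains the main proof and its consequences, Section~\ref{se:num} evaluates the bounds, and Section~\ref{se:concl} concludes. All other proofs are in the appendices.

\subsubsection*{Notation}
We write $[n]\triangleq\{1,\dots,n\}$, and $\E\{\cdot\}$ and $\Var\{\cdot\}$ for expectation and variance. Rates are in nats, a choice that does not affect their ratios.

\section{System Model and Problem Definition}\label{se:model}

The model is that of~\cite{ZBE}. A transmitter with one antenna holds independent, equally long files $W_1,\dots,W_N$. There are $K=\Lambda B$ users. Each caches a fraction $\gamma$ of the library, where $\Lambda\gamma\in\{0,\dots,\Lambda-1\}$, and later asks for one file. We label the users by pairs $(g,b)\in[\Lambda]\times[B]$.

User $(g,b)$ observes $H_{g,b}X+Z_{g,b}$, where the input $X$ has power at most $P$ and $Z_{g,b}$ is complex Gaussian noise of unit variance. The coefficients $H_{g,b}$ are known and are constant within a transmission stage. Under symmetric Rayleigh fading, the variables $\SNR_{g,b}=P|H_{g,b}|^2$ are independent and exponential with mean $\rho>0$. We denote the link capacities, their mean, and their variance by
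\begin{equation}
C_{g,b}\triangleq\ln(1+\SNR_{g,b}),\qquad \mu\triangleq\E\{C_{g,b}\},\qquad \sigma^2\triangleq\Var\{C_{g,b}\}.
\end{equation}
Since $0<C_{g,b}\le\SNR_{g,b}$ almost surely, $\mu$ is positive and both $\mu$ and $\sigma$ are finite. Neither depends on $B$.

The \emph{effective gain} of a scheme is its average rate divided by that of Time Division Multiplexing (TDM), which serves a single user at a time. The problem is to compare it with the \emph{nominal gain} $G\triangleq\Lambda\gamma+1$.

\section{Aggregated Coded-Caching Scheme}\label{se:scheme}

Nothing in this section is new, and we include it to make the paper self-contained. The scheme relies on the following case of a result of Tuncel~\cite{Tuncel}.

\begin{prop}\label{prop:code}
Suppose that $t$ users of a Gaussian broadcast channel want independent messages, and that each knows the messages of the other $t-1$. Then any rates $R_i<\ln(1+\SNR_i)$, $i\in[t]$, are simultaneously achievable.
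\end{prop}
\begin{proof}
See Appendix~\ref{app:code}.
\end{proof}

\subsubsection{Placement Phase}
Each file $W_n$ is cut into equal subfiles $W_n^{\Tc}$, indexed by the sets $\Tc\subseteq[\Lambda]$ of size $\Lambda\gamma$. The $B$ users of group $g$ all store the subfiles with $g\in\Tc$.

\subsubsection{Delivery Phase}
There is one stage for each set $\Gc\subseteq[\Lambda]$ of $G$ groups. In this stage, every user of every group $g\in\Gc$ is sent the subfile of its requested file with index $\Gc\setminus\{g\}$. Subfiles sent to different groups are distinct, and each is cached by all the other groups in $\Gc$. By Proposition~\ref{prop:code}, one user per group can thus be served at a time, each at its own capacity. When a user finishes, the next member of its group takes its place. A subfile with index $\Tc\not\ni g$ is delivered in stage $\Tc\cup\{g\}$, so every request is met.

\section{Average Rate Analysis}\label{se:analysis}

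\subsection{Average Rates of the Three Schemes}

By symmetry, it suffices to consider one stage $\Gc$. Let
\begin{equation}
A_g\triangleq\frac1B\sum_{b=1}^B C_{g,b},
\end{equation}
which is the rate at which group $g$ receives data when its members have equal airtime. The average rates are defined in~\cite[Sec.~IV-A]{ZBE} as
\begin{equation}\label{eq:rates}
\rtdm=\mu,\qquad
\rmn=G\,\E\Big\{\min_{g\in\Gc}C_{g,1}\Big\},\qquad
\racc=G\,\E\Big\{\min_{g\in\Gc}A_g\Big\}.
\end{equation}
As noted in~\cite{ZBE}, the ACC metric differs from the reciprocal of the delivery time. We treat the latter in Section~\ref{se:delay}.

\subsection{Effective Gain in the Large-$B$ Region}

We can now prove the main result. Its second assertion is~\cite[Lemma~4]{ZBE}.

\begin{theorem}\label{thm:main}
For every $\rho>0$ and every $B\ge1$,
\begin{equation}\label{eq:main}
G\left(1-\frac{\sigma}{\mu}\sqrt{\frac GB}\right)\le\frac{\racc}{\rtdm}\le G.
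\end{equation}
In particular, for every $\rho>0$,
\begin{equation}\label{eq:limit}
\lim_{B\to\infty}\frac{\racc}{\rtdm}=\Lambda\gamma+1.
\end{equation}
\end{theorem}

\begin{proof}
Let $\Delta\triangleq\mu-\min_{g\in\Gc}A_g$, so that $\racc/\rtdm=G(1-\E\{\Delta\}/\mu)$. Each $A_g$ has mean $\mu$ and variance $\sigma^2/B$. Since $\Delta\ge\mu-A_g$, we have $\E\{\Delta\}\ge0$. Moreover,
\begin{equation}\label{eq:key}
\big(\E\{\Delta\}\big)^2\overset{(a)}{\le}\E\{\Delta^2\}
\overset{(b)}{\le}\E\Big\{\sum_{g\in\Gc}(\mu-A_g)^2\Big\}=\frac{G\sigma^2}{B},
\end{equation}
where $(a)$ holds because $\Var\{\Delta\}\ge0$, and $(b)$ holds because, in every channel realization, $\Delta^2$ is one of the terms of the sum. Hence $0\le\E\{\Delta\}\le\sigma\sqrt{G/B}$, which is~\eqref{eq:main}.
\end{proof}

\begin{remark}
The proof allows arbitrary dependence between groups, and requires only that the capacities within a group be uncorrelated. It also covers any common fading law with $0<\rho<\infty$, since $\ln(1+x)\le\sqrt x$ gives $\sigma^2\le\rho$.
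\end{remark}

\subsection{Uniformity in the SNR and Comparison With the MN Scheme}\label{se:uniform}

The SNR enters~\eqref{eq:main} only through $\sigma/\mu$. The next lemma removes this dependence without evaluating either quantity.

\begin{lemma}\label{lem:cv}
Under Rayleigh fading, $\sigma\le\mu$. Consequently, for all $\rho>0$ and $B\ge1$,
\begin{equation}\label{eq:uniform}
G\big(1-\sqrt{G/B}\big)\le\frac{\racc}{\rtdm}\le G.
\end{equation}
\end{lemma}
\begin{proof}
See Appendix~\ref{app:cv}.
\end{proof}

The low-SNR collapse of the MN scheme~\cite[Prop.~2]{ZBE} also has a finite form, whose proof needs no special functions.

\begin{prop}\label{prop:mn}
For $0<\rho<1$ and every $G$, we have $1\le\rmn/\rtdm\le1/(1-\rho)$. Hence the effective gain of the MN scheme tends to $1$ as $\rho\to0$.
\end{prop}
\begin{proof}
See Appendix~\ref{app:mn}.
\end{proof}

Together, these bounds give~\cite[Lemma~5]{ZBE}, with its iterated limit replaced by a joint one. Below, $\Ei(-x)\triangleq-\int_x^\infty u^{-1}e^{-u}\,\dd u$ for $x>0$.

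\begin{coro}\label{cor:mn}
For every $\rho>0$,
\begin{equation}\label{eq:accmn}
\lim_{B\to\infty}\frac{\racc}{\rmn}=e^{(1-G)/\rho}\,\frac{\Ei(-1/\rho)}{\Ei(-G/\rho)}.
\end{equation}
Moreover, $\racc/\rmn\to G$ as $\rho\to0$ and $B\to\infty$, at any relative speed.
\end{coro}
\begin{proof}
See Appendix~\ref{app:cor}.
\end{proof}

\subsection{Gain in Delivery Time}\label{se:delay}

Per unit of subfile size, serving all of group $g$ in a stage takes time $T_g\triangleq\sum_{b=1}^B1/C_{g,b}$. An ACC stage therefore lasts $\max_{g\in\Gc}T_g$, whereas sending the same subfiles one by one over the same channels takes $\sum_{g\in\Gc}T_g$. Under Rayleigh fading both times have infinite mean. Their ratio is bounded, however, and step $(b)$ of~\eqref{eq:key} still applies after a truncation.

\begin{prop}\label{prop:delay}
For every $\rho>0$, the speed-up $S\triangleq\sum_{g\in\Gc}T_g\big/\max_{g\in\Gc}T_g$ tends to $G$ in probability and in mean as $B\to\infty$.
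\end{prop}
\begin{proof}
See Appendix~\ref{app:delay}.
\end{proof}

\section{Numerical Results}\label{se:num}

Consider the example $\Lambda=40$, $\gamma=0.1$ of~\cite{ZBE}, for which $G=5$. At $\rho=-10$~dB, Proposition~\ref{prop:mn} limits the effective gain of the MN scheme to $10/9$. By~\eqref{eq:uniform}, the effective gain of ACC at every SNR is at least $2.5$ for $B=20$, at least $3.75$ for $B=80$, and at least $4.5$ for $B=500$. These guarantees are conservative. For estimating the actual rate, the Gaussian approximation in~\cite[Lemma~6]{ZBE} remains the better tool.

\section{Conclusions}\label{se:concl}

The recovery of the nominal gain comes down to two facts. Averaging within a group divides the mean squared deviation by $B$, and passing to the worst of $G$ groups multiplies it by at most $G$. Under Rayleigh fading, it follows that $B\ge G/\varepsilon^2$ users per cache state secure a fraction $1-\varepsilon$ of the nominal gain, however low the SNR.

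\appendices

\section{Proof of Proposition~\ref{prop:code}}\label{app:code}

We follow the standard argument (cf.~\cite{Tuncel} and~\cite[App.~I]{ZBE}). It uses Shannon's single-user theorem~\cite[Ch.~9]{Cover}, which already underlies the TDM rate: if $\lceil e^{nR}\rceil$ codewords of length $n$ have independent complex Gaussian entries of variance $P'$, and $R<\ln(1+P'|H|^2)$, then the error probability over the link with coefficient $H$, averaged over codebooks and messages, tends to zero as $n\to\infty$.

Choose $P'<P$ such that $R_i<\ln(1+P'|H_i|^2)$ for all $i$. Draw one such codeword independently for each tuple of messages $(w_1,\dots,w_t)$, and send the codeword of the actual tuple. The codewords consistent with the side information of user $i$ form a single-user random codebook of rate $R_i$, so the average error probability of that user tends to zero. By Chebyshev's inequality, so does the probability that the sent codeword has energy above $nP$. A union bound over these $t+1$ events yields deterministic codebooks for which the probability of their union tends to zero. Replacing each codeword of energy above $nP$ by zero enforces the power constraint and changes the outcome only within that union. \qed

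\section{Proofs for Section~\ref{se:uniform}}

\subsection{Proof of Lemma~\ref{lem:cv}}\label{app:cv}

We use the classical moment argument for ``new better than used'' distributions (cf.~\cite{BarlowProschan}). Write $C=C_{g,b}$, so that $\Pr\{C>s\}=\exp(-(e^s-1)/\rho)$ for $s\ge0$. For $s,t\ge0$, the inequality $(e^s-1)(e^t-1)\ge0$ gives $e^{s+t}-1\ge(e^s-1)+(e^t-1)$, and hence $\Pr\{C>s+t\}\le\Pr\{C>s\}\Pr\{C>t\}$. The triangle $\{s,t\ge0: s+t<C\}$ has area $C^2/2$, so
\begin{equation}
\frac{\E\{C^2\}}{2}=\int_0^\infty\!\!\int_0^\infty\Pr\{C>s+t\}\,\dd s\,\dd t
\le\left(\int_0^\infty\Pr\{C>s\}\,\dd s\right)^2=\mu^2.
\end{equation}
Thus $\sigma^2=\E\{C^2\}-\mu^2\le\mu^2$, and~\eqref{eq:uniform} follows from~\eqref{eq:main}. \qed

\subsection{Proof of Proposition~\ref{prop:mn}}\label{app:mn}

Let $V$ be exponential with mean $\rho$. The minimum of $G$ independent copies of $V$ has the law of $V/G$, so $\rmn=\E\{G\ln(1+V/G)\}$. Taking expectations in
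\begin{equation}
V-V^2/2\le\ln(1+V)\le G\ln(1+V/G)\le V,
\end{equation}
where the middle step is Bernoulli's inequality, gives $\rho-\rho^2\le\rtdm\le\rmn\le\rho$. The claim follows. \qed

\subsection{Proof of Corollary~\ref{cor:mn}}\label{app:cor}

Write $\mu=\mu(\rho)$. Integration by parts gives
\begin{equation}
\mu(\rho)=\int_0^\infty\frac{e^{-x/\rho}}{1+x}\,\dd x=-e^{1/\rho}\Ei(-1/\rho).
\end{equation}
By Appendix~\ref{app:mn}, $\rmn=G\mu(\rho/G)$, and by~\eqref{eq:limit}, $\racc\to G\mu(\rho)$. This proves~\eqref{eq:accmn}. For $\rho<1$ and $B\ge G$, Lemma~\ref{lem:cv} and Proposition~\ref{prop:mn} give
\begin{equation}
G(1-\rho)\big(1-\sqrt{G/B}\big)\le\frac{\racc}{\rmn}\le G,
\end{equation}
which proves the joint limit. \qed

\section{Proof of Proposition~\ref{prop:delay}}\label{app:delay}

We use the usual truncation for sums with infinite mean (cf.~\cite[Sec.~VII.7]{Feller}). Let $D_{g,b}\triangleq1/C_{g,b}$, and let $D$ have their common law. Then $\Pr\{D>x\}=1-\exp(-(e^{1/x}-1)/\rho)$, so $x\Pr\{D>x\}\to1/\rho$ as $x\to\infty$. It follows that
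\begin{equation}
m(x)\triangleq\E\{\min(D,x)\}=\int_0^x\Pr\{D>u\}\,\dd u
\end{equation}
increases to infinity. Take $B$ large enough that $m(B)\ge1$, and set
\begin{equation}
L\triangleq B\sqrt{m(B)}\ge B,\qquad U_g\triangleq\frac{1}{B\,m(L)}\sum_{b=1}^B\min(D_{g,b},L).
\end{equation}
Each $U_g$ has mean $1$, and $\E\{\min(D,L)^2\}\le L\,m(L)$. As in~\eqref{eq:key},
\begin{equation}\label{eq:trunc1}
\E\Big\{\max_{g\in\Gc}(U_g-1)^2\Big\}\le\sum_{g\in\Gc}\Var\{U_g\}\le\frac{GL}{B\,m(L)}\le\frac{G}{\sqrt{m(B)}}\longrightarrow0.
\end{equation}
The probability that any of the $GB$ terms is truncated is at most
\begin{equation}\label{eq:trunc2}
GB\Pr\{D>L\}=\frac{G\,L\Pr\{D>L\}}{\sqrt{m(B)}}\longrightarrow0.
\end{equation}
Fix $\delta\in(0,1)$. By~\eqref{eq:trunc1}, Markov's inequality, and~\eqref{eq:trunc2}, with probability tending to one we have $|U_g-1|\le\delta$ and $T_g=B\,m(L)\,U_g$ for all $g\in\Gc$. On this event, $S\ge G(1-\delta)/(1+\delta)$. Since $\delta$ is arbitrary and $1\le S\le G$ always holds, $S\to G$ in probability and in mean. \qed

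\end{document}
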